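\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\varepsilon}
\makeatletter
\renewcommand{\@seccntformat}[1]{\S\csname the#1\endcsname.\ }
\makeatother
\title{A short proof of Odell's theorem on quotients of spaces
with shrinking unconditional decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Odell showed that normalized weakly null sequences in a quotient of a space
with a shrinking unconditional finite dimensional decomposition have
unconditional subsequences. We prove this directly from the weak$^*$
compactness of the dual ball. The one lemma we use also recovers his theorem
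that quotients of Schreier's space are $c_0$-saturated.
\end{abstract}

\section{Introduction}

\emph{Property (WU)} of a Banach space is the assertion that an unconditional
subsequence can be extracted from each of its normalized weakly null sequences.
It can fail, by Maurey and Rosenthal \cite{MR}. Extending a result of Johnson
\cite{J}, Odell \cite{O} established it for all quotients of spaces with a
shrinking unconditional finite dimensional decomposition (f.d.d.). The purpose
of this note is to give a short proof of that theorem, in the following form.

\begin{thmA}
Suppose that $X$ has a shrinking $K$-unconditional f.d.d., that $Y$ is a
quotient of $X$, and that $K'>K$. Then each normalized weakly null sequence in
$Y$ has a $K'$-unconditional subsequence. In particular $Y$ has (WU).
\end{thmA}

Here $Y$ carries the quotient norm. Since (WU) is an isomorphic invariant, it
also holds for any Banach space onto which $X$ is mapped by a bounded operator.

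Odell's proof embeds $Y$ in a space with a shrinking basis by Zippin's theorem,
blocks both decompositions, and opens gaps in the liftings of vectors by an
averaging argument based on spreading models. Theorem A also follows from the
later and stronger theorem of Johnson and Zheng \cite{JZ1,JZ2} that $Y$ embeds
in a space with a shrinking unconditional basis. The simplest earlier proof we
know is contained in \S2 of Cowell and Kalton \cite{CK}, and it gives the same
constant as ours. One renorms $X$ so that it has the asymptotic isometric
property (au$^*$), which passes to $Y$ (their Proposition 2.4). One dualizes
this to property (au) (Proposition 2.3) and makes (au) uniform on finite
dimensional subspaces (Lemma 2.1). Finally one extracts a basic sequence,
refines it by a perturbation argument, and changes the signs one tail at a time
(Lemma 2.5).

The proof below is about as long as this last step alone. It consists of one
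selection, made with finite covers of $B_{Y^*}$, and one identity, (1.6), which
handles all the signs at once. It uses no embedding, renorming, intermediate
asymptotic property or basic sequence selection principle. Its tools are the
Hahn--Banach and Banach--Alaoglu theorems.

Two of the ideas are old. Part a) of Lemma 1.1 is a weak form of Johnson's
``killing the overlap'' \cite{J}, as developed in \cite[Corollary 4.4]{OS} and,
for weak$^*$ closed subspaces, in \cite[Proposition 3.1]{FOSZ}. The transfer of
signs from a vector to its norming functional occurs in \cite{JZ1} and in
\cite[Proposition 2.3]{CK}. What we add is that the pieces of every functional
can be taken from finite sets, chosen alternately with the terms of the
subsequence. This makes the pieces almost biorthogonal to the subsequence.

The same lemma gives the second theorem of \cite{O}.

\begin{thmB}
Each quotient of the Schreier space is $c_0$-saturated; that is, $c_0$ embeds
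in all of its infinite dimensional closed subspaces.
\end{thmB}

Scalars may be real or complex, and a \emph{sign} is a scalar of modulus one.
An f.d.d.\ $(E_n)$ is \emph{$K$-unconditional} if
$\|\sum\theta_nx_n\|\le K\|\sum x_n\|$ for all finite sums with $x_n\in E_n$
and all signs $\theta_n$, and likewise for a sequence of nonzero vectors.
Other terminology follows \cite{LT}. We prove Theorem A in \S1 and Theorem B in
\S2, and recall two related questions in \S3.

\section{The proof of Theorem A}

Let $Q\colon X\to Y$ be the quotient map. We regard $Y^*$ as a subspace of
$X^*$ by means of the weak$^*$ continuous isometry $Q^*$, and write $B$ for the
closed unit ball of $Y^*$ with its compact weak$^*$ topology. Let
$P_r\colon X^*\to X^*$ be the adjoint of the natural projection of $X$ onto the
sum of the first $r$ spaces of its f.d.d. Put $P_0=0$ and $P_\infty=I$.

For finite $r$ the operator $P_r$ is weak$^*$-to-norm continuous, being the
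adjoint of a finite rank operator. Since the f.d.d.\ is shrinking,
\begin{equation}
\lim_{r\to\infty}\|P_rg-g\|=0\qquad\text{for all }g\in X^*.
\end{equation}
Since it is $K$-unconditional,
\begin{equation}
\Bigl\|\sum_{k=1}^N\theta_k(P_{r_k}-P_{r_{k-1}})\Bigr\|\le K
\end{equation}
for all signs $\theta_k$ and all $0=r_0<r_1<\dots<r_N=\infty$.

\begin{lemma}
Let $\e>0$. Every weakly null sequence $(y_j')$ in $Y$ has a subsequence
$(y_j)$ with the following property. For each $f\in B$ and $N\ge1$ there are
$f_1,\dots,f_N\in Y^*$ and $0=r_0<r_1<\dots<r_N=\infty$ such that
$f=f_1+\dots+f_N$ and
\[
\text{\rm a)}\quad\sum_{k=1}^N\|f_k-(P_{r_k}-P_{r_{k-1}})f\|\le\e,
\qquad\qquad
\text{\rm b)}\quad\sum_{\substack{1\le j,k\le N\\ j\ne k}}|f_k(y_j)|\le\e .
\]
\end{lemma}

\begin{proof}
Let $\e_k=2^{-k-2}\e$, so that $\sum_{k\ge1}\e_k=\e/4$. Start with $y_1=y_1'$
and $m_0=0$. Suppose that $y_1,\dots,y_k$, an integer $m_{k-1}$ and finite sets
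$G_1,\dots,G_{k-1}\subset B$ have been chosen. For $g\in B$ and integers
$r>m_{k-1}$ put
\begin{equation}
U_k(g,r)=\Bigl\{f\in B:\ \|P_rf-g\|<\e_k,\ \
\sum_{j\le k}|(f-g)(y_j)|<\e_k\Bigr\}.
\end{equation}
These sets are open in $B$. They cover $B$, because $g\in U_k(g,r)$ for large
$r$ by (1.1). Hence there are a finite set $G_k\subset B$ and an integer
$m_k>m_{k-1}$ with
\begin{equation}
B=\bigcup\{U_k(g,r):\ g\in G_k,\ m_{k-1}<r\le m_k\}.
\end{equation}
As $(y_j')$ is weakly null, it has a term $y_{k+1}$, later than $y_k$, with
\begin{equation}
\sum_{i\le k}\ \max_{g\in G_i}|g(y_{k+1})|<\e_k .
\end{equation}
This defines the subsequence.

Now let $f\in B$ and $N\ge1$. For $0<k<N$ use (1.4) to pick $g_k\in G_k$ and
$r_k\in(m_{k-1},m_k]$ with $f\in U_k(g_k,r_k)$. Put $g_0=0$, $g_N=f$ and
$f_k=g_k-g_{k-1}$, so that $\sum f_k=f$. The norm $\|g_k-P_{r_k}f\|$ is less
than $\e_k$ for $0<k<N$ and is zero for $k=0,N$. This gives a). For
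$2\le k\le N$, (1.3) gives
\[
\sum_{j<k}|f_k(y_j)|\le\sum_{j<k}|(f-g_k)(y_j)|+\sum_{j<k}|(f-g_{k-1})(y_j)|
\le2\e_{k-1},
\]
and for $2\le j\le N$, (1.5) gives
\[
\sum_{k<j}|f_k(y_j)|\le2\sum_{k<j}|g_k(y_j)|\le2\e_{j-1}.
\]
Adding these inequalities we obtain b).
\end{proof}

\begin{proof}[Completion of the proof of Theorem A]
Choose $0<\e<1/2$ with $(K+\e)/(1-2\e)\le K'$, and let $(y_j)$ be the
subsequence of the given sequence provided by Lemma 1.1. Fix
$y=\sum_{j=1}^Na_jy_j$ and choose signs $\theta_j$ for which
\[
M=\Bigl\|\sum_{j=1}^N\theta_ja_jy_j\Bigr\|
\]
is as large as possible. Then $|a_j|\le M$ for each $j$, since $2a_jy_j$ is the
difference of two such signed sums.

Take $f\in B$ with $f(\sum\theta_ja_jy_j)=M$, write $f=\sum_{k=1}^N f_k$ as in
the lemma, and let $h=\sum_{k=1}^N\theta_kf_k\in Y^*$. By a) and (1.2),
$\|h\|\le K+\e$. Moreover
\begin{equation}
M-h(y)=\sum_{j,k=1}^N(\theta_j-\theta_k)\,a_j\,f_k(y_j).
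\end{equation}
The terms with $j=k$ vanish, so by b) the right side has modulus at most
$2\e M$. Therefore $(1-2\e)M\le(K+\e)\|y\|$, and $M\le K'\|y\|$.
\end{proof}

\begin{remark}
The only demand made on $y_{k+1}$ is (1.5). The same proof therefore produces a
$K'$-unconditional branch in every normalized weakly null tree in $Y$. This is
the unconditional tree property of \cite{JZ1}, which for $Y$ also follows from
the embedding theorems of \cite{JZ2} and \cite{CK}.
\end{remark}

\section{The proof of Theorem B}

Call a finite nonempty set $F\subset\mathbb N$ \emph{admissible} if
$|F|\le\min F$. The Schreier space $S$ is obtained by completing the finitely
supported sequences in the norm
\[
\|x\|=\sup\Bigl\{\sum_{i\in F}|x(i)|:\ F\text{ admissible}\Bigr\}.
\]
We have $\|x\|_\infty\le\|x\|$, and it is classical that the unit vectors form
a shrinking $1$-unconditional basis of $S$. Fix a quotient map
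$Q\colon S\to Y$. As in \cite{O}, a \emph{$1$-average} of a sequence is a
positive multiple of a sum of finitely many of its terms. We prove Odell's more
precise statement.

\begin{thmBp}
Each normalized weakly null sequence in $Y$ has a block sequence of
$1$-averages equivalent to the unit vector basis of $c_0$.
\end{thmBp}

This implies Theorem B. Indeed $Y^*\subset S^*$ is separable, so every infinite
dimensional subspace of $Y$ contains a normalized weakly null sequence.

The plan, which is Odell's, is to lift $1$-averages to vectors of small
supremum norm. Lemma 1.1 takes the place of his Proposition 1.9. The first
lemma is standard (cf.\ \cite[Lemma 2.1]{O}).

\begin{lemma}
If $(x_n)$ is bounded in $S$ and $\|x_n\|_\infty\to0$, then there are a
subsequence $(x_{n_k})$ and $C<\infty$ such that
$\|\sum a_kx_{n_k}\|\le C\max|a_k|$ for all finite sums.
\end{lemma}

\begin{proof}
After passing to a subsequence and making a norm-summable perturbation, we may
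assume that there are integers $0=p_0<p_1<\cdots$ such that $x_n$ is supported
in $(p_{n-1},p_n]$ and $p_{n-1}\|x_n\|_\infty\le2^{-n}$. Let $F$ be admissible,
with $\min F\in(p_{l-1},p_l]$. Then $\sum_{i\in F}|x_n(i)|$ is zero for $n<l$,
at most $\|x_l\|$ for $n=l$, and at most $p_l\|x_n\|_\infty\le2^{-n}$ for
$n>l$. Thus $\|\sum a_nx_n\|\le(1+\sup\|x_n\|)\max|a_n|$.
\end{proof}

\begin{lemma}
Let $0<\e<1$ and let $(y_j)$ be a normalized sequence in $Y$ which satisfies
the conclusion of Lemma 1.1. If $\sup_N\|\sum_{j\le N}y_j\|=\infty$, then some
$1$-average of $(y_j)$ of norm one equals $Qv$, where $\|v\|\le6$ and
$\|v\|_\infty\le5\e$.
\end{lemma}

\begin{proof}
Put $L=4/\e$. Choose $N$ so that $\lambda=\|\sum_{j\le N}y_j\|^{-1}$ satisfies
$\lambda(L+2)\le\e$. Let $z=\lambda\sum_{j\le N}y_j$, and take $x\in S$ with
$Qx=z$ and $\|x\|\le2$. Among any $p$ positive integers the last
$\lceil p/2\rceil$ form an admissible set. Hence $|x(i)|>\e$ for at most $L$
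values of $i$. Let
\[
W=\{w\in S:\ \|w\|\le2,\ \|w\|_\infty\le\e\}.
\]

Given $f\in B$, take $f_k$ and $r_k$ as in Lemma 1.1. Let $D$ be the set of
those $k$ for which $(r_{k-1},r_k]$ contains an $i$ with $|x(i)|>\e$. Then
$|D|\le L$. Replacing $x$ by zero on these intervals gives a vector $w\in W$,
and by a),
\[
\Bigl|\sum_{k\notin D}f_k(z)-f(Qw)\Bigr|\le\e\|x\|\le2\e .
\]
By b) and then a),
\[
\sum_{k\in D}|f_k(z)|\le\lambda\Bigl(\sum_{k\in D}\|f_k\|+\e\Bigr)
\le\lambda(L+2\e)\le\e .
\]
Thus $|f(z)|\le\sup_{w\in W}|f(Qw)|+3\e$ for every $f\in B$. Since $QW$ is
absolutely convex, the Hahn--Banach theorem gives
$\operatorname{dist}(z,QW)\le3\e$. So $z=Q(w+u)$ for some $w\in W$ and some
$u\in S$ with $\|u\|\le4\e$. Take $v=w+u$.
\end{proof}

\begin{proof}[Proof of Theorem B$'$]
By Theorem A we may assume that the given sequence is unconditional. If one of
its subsequences has bounded partial sums, then that subsequence is equivalent
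to the unit vector basis of $c_0$. Otherwise apply Lemmas 1.1 and 2.2 to
successive tails of the sequence, with $\e$ tending to $0$. This yields a
normalized block sequence of $1$-averages $z_n=Qv_n$ with $\|v_n\|\le6$ and
$\|v_n\|_\infty\to0$. By Lemma 2.1 a subsequence of $(z_n)$ has an upper $c_0$
estimate. The lower estimate holds because $(z_n)$ is normalized and
unconditional.
\end{proof}

\section{Problems}

Of the six problems in \cite{O}, the second was answered positively by Johnson
and Zheng \cite{JZ2} and the fifth negatively by Leung \cite{L}. We recall
parts of the fourth and the sixth, for which we know of no published solution.

\begin{problem}
Are all quotients of $C(\omega^\omega)$ $c_0$-saturated?
\end{problem}

\begin{problem}
Are all quotients of the higher order Schreier spaces $S_n$, $n\ge2$,
$c_0$-saturated?
\end{problem}

The proof of Lemma 1.1 does not use (1.2). The lemma therefore holds for
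quotients of any space with a shrinking f.d.d., and it is available in both
problems.

\begin{thebibliography}{FOSZ}

\bibitem[CK]{CK} S.~R. Cowell and N.~J. Kalton, \emph{Asymptotic
unconditionality}, Quart. J. Math. \textbf{61} (2010), 217--240.
Statements are numbered as in arXiv:0809.2294.

\bibitem[FOSZ]{FOSZ} D. Freeman, E. Odell, Th. Schlumprecht and A. Zs\'ak,
\emph{Banach spaces of bounded Szlenk index II}, Fund. Math. \textbf{205}
(2009), 161--177; arXiv:0809.3626.

\bibitem[J]{J} W.~B. Johnson, \emph{On quotients of $L_p$ which are quotients
of $\ell_p$}, Compositio Math. \textbf{34} (1977), 69--89.

\bibitem[JZ1]{JZ1} W.~B. Johnson and B. Zheng, \emph{A characterization of
subspaces and quotients of reflexive Banach spaces with unconditional bases},
Duke Math. J. \textbf{141} (2008), 505--518.

\bibitem[JZ2]{JZ2} W.~B. Johnson and B. Zheng, \emph{Subspaces and quotients of
Banach spaces with shrinking unconditional bases}, Israel J. Math.
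\textbf{185} (2011), 375--388.

\bibitem[L]{L} D.~H. Leung, \emph{On $c_0$-saturated Banach spaces}, Illinois
J. Math. \textbf{39} (1995), 15--29.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach
Spaces I}, Springer-Verlag, Berlin, 1977.

\bibitem[MR]{MR} B. Maurey and H. Rosenthal, \emph{Normalized weakly null
sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977),
77--98.

\bibitem[O]{O} E. Odell, \emph{On quotients of Banach spaces having shrinking
unconditional bases}, Illinois J. Math. \textbf{36} (1992), 681--695;
arXiv:math/9201219.

\bibitem[OS]{OS} E. Odell and Th. Schlumprecht, \emph{Trees and branches in
Banach spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4085--4108.

\end{thebibliography}
\end{document}
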